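\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\IKM}{\mathbf{IKM}}
\DeclareMathOperator{\R}{Re}
\newcommand{\D}{\,\mathrm{d}}
\def\eor{\hfill$\square$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\eor\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}

\title[Casoratians and Broadhurst--Mellit determinants]{Casoratians of Bessel moments and\\ Broadhurst--Mellit determinant formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Subject Classification (AMS 2020)}: 33C10, 15A15, 39A06, 11R06 (Primary) 81T18, 60G50 (Secondary)}

\begin{abstract}
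We give a short proof of the two Broadhurst--Mellit formulae for determinants of Bessel moments, first established by Zhou. After adding one row and one column, and letting the power of the integration variable vary, each determinant becomes the Casoratian of a linear recurrence. This Casoratian is a product of gamma functions, whose constant factor is given by a Vandermonde determinant at infinity. The Broadhurst--Mellit determinant is the leading coefficient of its pole at the origin. From the next coefficient we recover Zhou's two evaluations in terms of Mahler measures, and extend them to determinants of every size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let
\begin{align}
I_0(t)=\frac1\pi\int_0^\pi e^{t\cos\varphi}\D\varphi,\qquad K_0(t)=\int_0^\infty e^{-t\cosh u}\D u\label{eq:IK}
\end{align}
be the modified Bessel functions of order zero. The Bessel moments
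\begin{align}
\IKM(a,b;c):=\int_0^\infty[I_0(t)]^a[K_0(t)]^bt^c\D t
\end{align}
include the equal-mass sunrise and vacuum diagrams of two-dimensional quantum field theory \cite{BBBG,Vanhove}. Few of them are known in closed form. Broadhurst and Mellit \cite{BM} nevertheless found, by numerical experiment, simple values for the determinants of
\begin{align}
\mathbf M_k&:=\big(\IKM(a,2k+1-a;2b-1)\big)_{1\le a,b\le k},\\
\mathbf N_k&:=\big(\IKM(a,2k+2-a;2b-1)\big)_{1\le a,b\le k}.
\end{align}
Their formulae \cite[Conjectures 4 and 7]{Broadhurst} were proved by Zhou \cite{Zhou}.

\begin{theorem}[Broadhurst--Mellit determinant formulae]\label{thm:BM}
For every $k\in\mathbb Z_{\ge1}$,
\begin{align}
\det\mathbf M_k&=\prod_{j=1}^k\frac{(2j)^{k-j}\pi^j}{\sqrt{(2j+1)^{2j+1}}},\label{eq:detM}\\
\det\mathbf N_k&=\frac{2\pi^{(k+1)^2/2}}{\Gamma((k+1)/2)}\prod_{j=1}^{k+1}\frac{(2j-1)^{k+1-j}}{(2j)^j}.\label{eq:detN}
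\end{align}
\end{theorem}

Zhou's proof rescales the argument of one Bessel factor. The resulting integrals satisfy Vanhove's differential equations \cite{Vanhove}, and their Wro\'nskians, of sizes $2k-1$ and $2k$, are factorized in four limiting regimes. This yields two coupled recursions for $\det\mathbf M_k$ and $\det\mathbf N_k$. Chuang and Yu \cite{CY} adapted the same method to moments with even powers of $t$. The determinants are also constrained by the Broadhurst--Roberts quadratic relations. Fres\'an, Sabbah and Yu \cite{FSY} obtained such relations from intersection pairings on twisted homology and cohomology, and Zhou \cite{ZhouQuad} obtained them by building on his Wro\'nskians.

In this note we vary the power of $t$ and leave the Bessel functions alone. We need one integration by parts, the leading behavior of $I_0$ and $K_0$ at $0$ and $\infty$, and Vandermonde's determinant. The two families are treated together. There is no induction on $k$, and no individual moment has to be known.

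The recurrence that we start from is due to Borwein and Salvy \cite{BS}, and is reproved below. The strategy of evaluating a determinant of integrals through a difference equation in an exponent, and then fixing the periodic factor at infinity, is classical for integrals of hypergeometric type; see Varchenko \cite{Varchenko} and Loeser--Sabbah \cite{LS}. Our observation is that this strategy becomes elementary for $\mathbf M_k$ and $\mathbf N_k$ once these matrices are bordered by the row $a=0$ and the column $b=0$.

We prove Theorem \ref{thm:BM} in \S\ref{sec:Casorati}. In \S\ref{sec:Mahler} we use the same bordered determinant to reach the other main result of \cite{Zhou}, which concerns the logarithmic Mahler measure
\begin{align}
m(P):=\int_{[0,1]^r}\log\big|P(e^{2\pi it_1},\dots,e^{2\pi it_r})\big|\D t_1\cdots\D t_r
\end{align}
of a polynomial $P$ in $r$ variables. Let $\check{\mathbf M}_k$ and $\check{\mathbf N}_k$ be the matrices obtained from $\mathbf M_k$ and $\mathbf N_k$ on replacing the row $a=1$ by the row $a=0$.

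\begin{theorem}[Vacuum determinants and Mahler measures]\label{thm:Mahler}
For every $k\in\mathbb Z_{\ge1}$,
\begin{align}
\det\check{\mathbf M}_k&=(2k+1)\,m(1+x_1+\dots+x_{2k})\det\mathbf M_k,\\
\det\check{\mathbf N}_k&=(2k+2)\,m(1+x_1+\dots+x_{2k+1})\det\mathbf N_k.
\end{align}
In particular,
\begin{align}
\det\check{\mathbf M}_2=\frac{2\pi^3}{15\sqrt{15}}\,m(1+x_1+\dots+x_4),\qquad
\det\check{\mathbf N}_2=\frac{\pi^4}{96}\,m(1+x_1+\dots+x_5).\label{eq:k2}
\end{align}
\end{theorem}

The case $k=1$ is recorded in \cite[\S7.4]{Broadhurst}, and \eqref{eq:k2} is \cite[Theorem 1.3]{Zhou}. We have not found the cases $k\ge3$ in the literature.

\section{A Casoratian evaluation of $\det\mathbf M_k$ and $\det\mathbf N_k$}\label{sec:Casorati}

Throughout, we fix $k\ge1$ and $n\in\{2k+1,2k+2\}$, and we write $\vartheta:=t\frac{\mathrm d}{\mathrm dt}$. We use the following standard facts \cite{Watson}. Both $I_0$ and $K_0$ solve $\vartheta^2y=t^2y$. As $t\to0^+$, the functions $\vartheta I_0$ and $\vartheta K_0$ stay bounded, and
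\begin{align}
I_0(t)=1+O(t^2),\qquad K_0(t)=\kappa-\log t+O(t^2\log t),\qquad\kappa:=\log2-\gamma,\label{eq:at0}
\end{align}
where $\gamma=-\Gamma'(1)$ is Euler's constant. As $t\to\infty$,
\begin{align}
I_0(t)\sim I_0'(t)\sim\frac{e^t}{\sqrt{2\pi t}},\qquad K_0(t)\sim-K_0'(t)\sim\sqrt{\frac\pi{2t}}\,e^{-t}.\label{eq:atinfty}
\end{align}
We also use the duplication formula and a consequence of Stirling's formula, for fixed real $\alpha$:
\begin{align}
\Gamma(2z)=\frac{2^{2z-1}}{\sqrt\pi}\Gamma(z)\Gamma(z+\tfrac12),\qquad
\Gamma(z+\alpha)\sim z^\alpha\Gamma(z)\quad(|z|\to\infty,\ \R z\ge0).\label{eq:Gamma}
\end{align}

\subsection{A $(k+1)\times(k+1)$ Casorati determinant}

\begin{definition}
For $0\le a\le k$ and $\R s>0$, set
\begin{align}
f_a(t):=[I_0(t)]^a[K_0(t)]^{n-a},\qquad c_a(s):=\int_0^\infty f_a(t)t^{s-1}\D t,
\end{align}
and
\begin{align}
\varDelta(s):=\det\big(c_a(s+2b)\big)_{0\le a,b\le k}.
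\end{align}
Let $A_a(s)$ be the minor of this matrix obtained by deleting row $a$ and column $0$.\eor
\end{definition}

Since $n-2a\ge1$, the functions $c_a$ and $\varDelta$ are holomorphic for $\R s>0$, and the minors $A_a$ are holomorphic for $\R s>-2$. Note that $A_0(0)=\det\mathbf M_k$ if $n$ is odd, and $A_0(0)=\det\mathbf N_k$ if $n$ is even.

\begin{lemma}[Difference equation for $\varDelta(s)$]\label{lm:rec}
There is a real polynomial $\ell(s)$ of degree at most $n-2k-1\in\{0,1\}$ such that
\begin{align}
\ell(s)\varDelta(s+2)=s^{n+1}\varDelta(s),\qquad s>0.\label{eq:DeltaRec}
\end{align}
\end{lemma}

\begin{proof}
As in \cite{BMW,BS}, define differential operators by
\begin{align}
L_0=1,\quad L_1=\vartheta,\quad L_{r+1}=\vartheta L_r-r(n+1-r)t^2L_{r-1}\quad(1\le r\le n),\label{eq:Lr}
\end{align}
and put $L:=L_{n+1}$. If $\vartheta^2y=t^2y$, then induction on $r$ gives
\[
L_r(y^n)=n(n-1)\cdots(n-r+1)\,y^{n-r}(\vartheta y)^r,
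\]
so $L(y^n)=0$. Taking $y=K_0+xI_0$ and comparing coefficients of $x^a$, we get $Lf_a=0$.

From \eqref{eq:Lr} and $\vartheta t^{2j}=t^{2j}(\vartheta+2j)$, we see that
\begin{align}
L=\sum_{j=0}^{k+1}t^{2j}Q_j(\vartheta),\qquad Q_0(\vartheta)=\vartheta^{n+1},\quad\deg Q_j\le n+1-2j.\label{eq:LQ}
\end{align}
By the Bessel equation and \eqref{eq:at0}--\eqref{eq:atinfty}, each $\vartheta^rf_a$ is $O(|\log t|^n)$ at $0$ and decays exponentially at $\infty$. So we can integrate $t^{s-1}Lf_a=0$ by parts, without boundary terms, to obtain
\begin{align}
\sum_{j=0}^{k+1}P_j(s)\,c_a(s+2j)=0\quad(s>0),\qquad P_j(s):=(-1)^{n+1}Q_j(-s-2j).\label{eq:rec}
\end{align}
Here $P_0(s)=s^{n+1}$, and the $P_j$ do not depend on $a$. Multiply the last column of $\varDelta(s+2)$ by $P_{k+1}(s)$ and apply \eqref{eq:rec}. Up to multiples of the other columns, this column becomes $(-s^{n+1}c_a(s))_a$. Moving it to the front gives \eqref{eq:DeltaRec} with $\ell=(-1)^{k+1}P_{k+1}$.
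\end{proof}

\subsection{Evaluation at infinity}

There is no need to compute $\ell(s)$, because the behavior of $\varDelta(s)$ at infinity determines it. Put
\begin{align}
G(s):=\left(\frac{2^{k+1}}{n!!}\right)^{s}\frac{[\Gamma(s/2)/2]^{n+1}}{g(s)},\qquad
g(s):=\begin{cases}1,&n=2k+1,\\\Gamma\big(\frac s2+\frac n4\big),&n=2k+2,\end{cases}\label{eq:G}
\end{align}
where $n!!=\prod_{a=0}^k(n-2a)$.

\begin{proposition}[Factorization of $\varDelta(s)$]\label{prop:Delta}
For $\R s>0$ we have $\varDelta(s)=C\,G(s)$, where
\begin{align}
C=\begin{cases}\pi^{k(k+1)/2}\,(n!!)^{\frac12-k}\prod_{j=1}^k(2j)!,&n=2k+1,\\[4pt]
2\pi^{(k+1)^2/2}\,(n!!)^{-k}\prod_{j=1}^k(2j+1)!,&n=2k+2.\end{cases}\label{eq:C}
\end{align}
\end{proposition}

\begin{proof}
We first show that $\varDelta(s)/G(s)\to C$ as $s\to+\infty$. Write $\lambda_a:=n-2a$. By \eqref{eq:atinfty}, we have $f_a(t)\sim\pi^{-a}(\pi/2)^{n/2}t^{-n/2}e^{-\lambda_at}$ as $t\to\infty$. A fixed interval $(0,T)$ contributes only $O(T^s)$ to the integral $c_a(s)$, so
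\[
c_a(s+2b)=\pi^{-a}\Big(\frac\pi2\Big)^{n/2}\lambda_a^{n/2-s}\cdot\Gamma\Big(s-\frac n2+2b\Big)\cdot\big[\lambda_a^{-2b}+o(1)\big].
\]
We take the first factor out of row $a$ and the second out of column $b$. What remains tends to the Vandermonde determinant $V:=\det(\lambda_a^{-2b})_{0\le a,b\le k}\neq0$. Hence
\[
\varDelta(s)\sim\pi^{-k(k+1)/2}\Big(\frac\pi2\Big)^{n(k+1)/2}(n!!)^{n/2-s}\,V\prod_{b=0}^k\Gamma\Big(s-\frac n2+2b\Big).
\]
By \eqref{eq:Gamma}, the last product is asymptotic to
\[
\frac{2^{(k+1)(s+k-1-n/2)}}{\pi^{(k+1)/2}}\,[\Gamma(s/2)]^{2k+2}\,(s/2)^{(k+1)(2k+1-n)/2}.
\]
The exponent of $s/2$ is $0$ for odd $n$ and $-n/4$ for even $n$. In both cases the last two factors together are asymptotic to $[\Gamma(s/2)]^{n+1}/g(s)$. Therefore
\begin{align}
\lim_{s\to+\infty}\frac{\varDelta(s)}{G(s)}=2^{n+1-(k+1)(n+1-k)}\,\pi^{(k+1)(n-k-1)/2}\,(n!!)^{n/2}\,V.\label{eq:limit}
\end{align}
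Next,
\[
V=\prod_{0\le a<a'\le k}\frac{4(a'-a)(n-a-a')}{(\lambda_a\lambda_{a'})^2}
=\frac{2^{k(k+1)}}{(n!!)^{2k}}\prod_{j=1}^k\frac{j!\,(n-2k-1+2j)!}{(n-2k-1+j)!},
\]
where we grouped the factors according to $j=k-a$. The last product equals $\prod_{j=1}^k(2j)!$ for odd $n$. For even $n$ it equals $\frac1{(k+1)!}\prod_{j=1}^k(2j+1)!$, and $(k+1)!=2^{-k-1}n!!$. Substituting in \eqref{eq:limit} gives the constant $C$ of \eqref{eq:C}.

It remains to show that $R(s):=\varDelta(s)/G(s)$ is constant. From \eqref{eq:G} we get $\ell_*(s)G(s+2)=s^{n+1}G(s)$, where $\ell_*(s)=(n!!)^2$ for odd $n$ and $\ell_*(s)=(n!!)^2(s+\frac n2)$ for even $n$. So Lemma \ref{lm:rec} gives
\begin{align}
R(s)=\frac{\ell(s)}{\ell_*(s)}R(s+2),\qquad s>0.\label{eq:R}
\end{align}
Since $R(s)\to C\neq0$, the ratio $\ell/\ell_*$ tends to $1$. By the bound on $\deg\ell$, it has the form $1+\beta/(s+\frac n2)$ for a real constant $\beta$. Iterating \eqref{eq:R}, we find that for large $s$ the product
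\[
\prod_{j=0}^\infty\left(1+\frac{\beta}{s+2j+\frac n2}\right)=\frac{R(s)}{C}
\]
converges to a non-zero limit. The harmonic series diverges, so $\beta=0$. Thus $R$ has period $2$, and $R(s)=C$ for all $s>0$. The identity extends to $\R s>0$ by analytic continuation.
\end{proof}

\subsection{Reduction to $\det\mathbf M_k$ and $\det\mathbf N_k$}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
By \eqref{eq:at0}, we have $f_a(t)=(\kappa-\log t)^{n-a}+O(t)$ as $t\to0^+$. Hence, as $s\to0^+$,
\begin{align}
c_a(s)=\int_0^{e^\kappa}(\kappa-\log t)^{n-a}t^{s-1}\D t+O(1)=\frac{(n-a)!\,e^{\kappa s}}{s^{n+1-a}}+O(1).\label{eq:pole}
\end{align}
The expansion $\varDelta(s)=\sum_{a=0}^k(-1)^ac_a(s)A_a(s)$ along column $0$ now gives
\begin{align}
s^{n+1}\varDelta(s)=n!\,e^{\kappa s}\left[A_0(s)-\frac snA_1(s)\right]+O(s^2).\label{eq:expansion}
\end{align}
Since $s^{n+1}G(s)\to1/g(0)$, Proposition \ref{prop:Delta} yields
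\begin{align}
A_0(0)=\frac{C}{n!\,g(0)}.\label{eq:A0}
\end{align}
Here $g(0)=1$ for odd $n$, and $g(0)=\Gamma((k+1)/2)$ for even $n$. Counting how often each integer occurs in the factorials, we have
\begin{align*}
\frac{\prod_{j=1}^k(2j)!}{(2k+1)!}&=\prod_{j=1}^k(2j)^{k-j}(2j+1)^{k-j-1},\\
\frac{\prod_{j=1}^k(2j+1)!}{(2k+2)!}&=\prod_{j=1}^{k+1}(2j-1)^{k+1-j}(2j)^{k-j}.
\end{align*}
With \eqref{eq:C}, these identities turn \eqref{eq:A0} into \eqref{eq:detM} and \eqref{eq:detN}.
\end{proof}

\begin{remark}
For $n=5$, Proposition \ref{prop:Delta} reads
\[
\varDelta(s)=\frac{48\pi^3}{15\sqrt{15}}\left(\frac8{15}\right)^s\left[\frac{\Gamma(s/2)}2\right]^6,
\]
and \eqref{eq:A0} gives $\det\mathbf M_2=\frac{48\pi^3}{5!\cdot15\sqrt{15}}=\frac{2\pi^3}{\sqrt{3^35^5}}$. For general $n$, the value $\varDelta(1)$ is the determinant $\det(\IKM(a,n-a;2b))_{0\le a,b\le k}$, so the proposition also contains the two evaluations of Chuang and Yu \cite{CY}.
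\end{remark}

\section{Vacuum diagrams and Mahler measures}\label{sec:Mahler}

The minor $A_1(0)$ equals $\det\check{\mathbf M}_k$ for odd $n$ and $\det\check{\mathbf N}_k$ for even $n$. It appears in the second term of \eqref{eq:expansion}. To extract it, we need to know $A_0(s)$ near $s=0$.

\subsection{Moments of planar random walks}

For $\R s\ge0$, let
\begin{align}
W_n(s):=\int_{[0,1]^n}\big|e^{2\pi it_1}+\dots+e^{2\pi it_n}\big|^s\D t_1\cdots\D t_n
\end{align}
be the $s$-th moment of the distance covered by a uniform $n$-step walk in the plane \cite{BNSW,BSWZ}. We need three well-known properties. First, $W_n$ is holomorphic for $\R s>0$, with $|W_n(s)|\le n^{\R s}$. Second, $(x^s-1)/s$ decreases to $\log x$ as $s\to0^+$, so monotone convergence gives
\begin{align}
\lim_{s\to0^+}\frac{W_n(s)-1}s=m(1+x_1+\dots+x_{n-1}).\label{eq:Wprime}
\end{align}
Third, Parseval's identity gives $W_n(2N)=\sum_{j_1+\dots+j_n=N}\big(\frac{N!}{j_1!\cdots j_n!}\big)^2$ for $N\in\mathbb Z_{\ge0}$. As $I_0(t)=\sum_{j\ge0}(t/2)^{2j}/(j!)^2$, this means that
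\begin{align}
[I_0(t)]^n=\sum_{N=0}^\infty w_Nt^{2N},\qquad w_N=\frac{W_n(2N)}{4^N(N!)^2}.\label{eq:w}
\end{align}

\subsection{Relation between $A_0(s)$ and $W_n(s)$}

The next lemma is Euler's rule for continuants, applied to \eqref{eq:Lr}. The same sum underlies Verrill's recursion for $W_n(2N)$ \cite{Verrill}, and Zhou \cite[\S2.1]{ZhouQuad} uses the same reflection to find the parity of Vanhove's operators.

\begin{lemma}[Parity of $L$]\label{lm:parity}
In \eqref{eq:LQ} and \eqref{eq:rec}, we have $P_j=Q_j$ for all $j$.
\end{lemma}

\begin{proof}
Number the letters of the word $\vartheta^{n+1}$ from right to left. By \eqref{eq:Lr}, the operator $L$ is the sum of all words obtained by choosing disjoint pairs of adjacent positions $\{r,r+1\}$, possibly none, and replacing each chosen pair by $-r(n+1-r)t^2$.

The formal adjoint with respect to $\mathrm dt/t$ reverses each word, fixes $t$, and sends $\vartheta$ to $-\vartheta$. Reversal sends $r$ to $n+1-r$, so it preserves the weights $r(n+1-r)$. The number of letters $\vartheta$ in each word has the parity of $n+1$. Hence $L^*=(-1)^{n+1}L$. The claim follows from $[t^{2j}Q_j(\vartheta)]^*=t^{2j}Q_j(-\vartheta-2j)$.
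\end{proof}

\begin{proposition}[Factorization of $A_0(s)$]\label{prop:W}
For $\R s>0$,
\begin{align}
n!\,2^s[\Gamma(1+s/2)]^2A_0(s)=s^{n+1}\varDelta(s)\,W_n(s).\label{eq:AW}
\end{align}
\end{proposition}

\begin{proof}
We begin with $s=2N$, where $N\in\mathbb Z_{\ge1}$. By Lemma \ref{lm:parity}, the recurrence \eqref{eq:rec} says that
\[
\int_0^\infty f_a(t)\,L(t^s)\frac{\mathrm dt}t=\sum_{j=0}^{k+1}Q_j(s)c_a(s+2j)=0,\qquad s>0.
\]
Letting $s\to0^+$, and using $Q_0(s)=s^{n+1}$ and \eqref{eq:pole}, we also get
\[
\int_0^\infty f_a(t)\,L(1)\frac{\mathrm dt}t=\sum_{j=1}^{k+1}Q_j(0)c_a(2j)=-n!\,\delta_{a,0}.
\]
So the truncation $p(t):=\sum_{j<N}w_jt^{2j}$ of \eqref{eq:w}, whose constant term is $1$, satisfies
\begin{align}
\int_0^\infty f_a(t)\,(Lp)(t)\frac{\mathrm dt}t=-n!\,\delta_{a,0}.\label{eq:pairing}
\end{align}
Now $Lp$ is an even polynomial of degree at most $2N+2k$. Since $L(I_0^n)=0$, it equals $-L\big(\sum_{j\ge N}w_jt^{2j}\big)$. Therefore
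\[
Lp=\sum_{b=0}^kq_bt^{2N+2b},\qquad q_0=-(2N)^{n+1}w_N.
\]
Thus \eqref{eq:pairing} is the linear system $\sum_{b=0}^kc_a(2N+2b)\,q_b=-n!\,\delta_{a,0}$, $0\le a\le k$. Cramer's rule gives $q_0\varDelta(2N)=-n!A_0(2N)$. In view of \eqref{eq:w}, this is \eqref{eq:AW} at $s=2N$.

To pass to all $s$, we use a uniqueness argument of Carlson type, as was done for $W_n$ in \cite{BNSW}. By Proposition \ref{prop:Delta}, the difference of the two sides of \eqref{eq:AW}, divided by $s^{n+1}\varDelta(s)$, is the holomorphic function
\[
H(s):=\frac{n!}{C}\left(\frac{n!!}{2^k}\right)^s\frac{g(s)A_0(s)}{[\Gamma(1+s/2)]^{n-1}}-W_n(s),\qquad\R s>0.
\]
Inserting \eqref{eq:IK} into $c_a(s)$ and integrating over $t$, we find
\[
\frac{c_a(s)}{\Gamma(s)}=\frac1{\pi^a}\int_{[0,\pi]^a}\int_{[0,\infty)^{n-a}}\Big(\sum_{i=1}^{n-a}\cosh u_i-\sum_{j=1}^a\cos\varphi_j\Big)^{-s}\D u\D\varphi.
\]
The base of the power is at least $n-2a\ge1$, so $|c_a(s)/\Gamma(s)|\le c_a(2)$ for $\R s\ge2$. Hence $A_0(s)/\prod_{b=1}^k\Gamma(s+2b)$ is bounded for $\R s>0$.

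By duplication, $2^{-ks}g(s)\prod_{b=1}^k\Gamma(s+2b)$ is a constant times a product of exactly $n-1$ factors $\Gamma(s/2+\alpha)$, each with a fixed $\alpha\ge1$. By \eqref{eq:Gamma}, each quotient $\Gamma(s/2+\alpha)/\Gamma(s/2+1)$ grows at most polynomially in $\R s>0$. Since also $|W_n(s)|\le(n!!)^{\R s}$, the function
\[
(n!!)^{-s}(1+s)^{-M}H(s)
\]
is bounded in this half-plane for a sufficiently large integer $M$. It vanishes at $s=2,4,6,\dots$.

The zeros $z_j$ of a non-zero bounded holomorphic function on the unit disc satisfy Blaschke's condition $\sum_j(1-|z_j|)<\infty$ \cite[Theorem 15.23]{Rudin}. Under $z=\frac{s-1}{s+1}$, our zeros contribute $\sum_{N\ge1}\frac2{2N+1}=\infty$. So $H$ vanishes identically.
\end{proof}

\begin{remark}
For $n=3$ and $n=4$, the minor $A_0(s)$ is a single integral, and \eqref{eq:AW} reduces to the known expressions for $W_3$ and $W_4$ as moments of $I_0K_0^2$ and $I_0K_0^3$; see \cite{BBBG,BSW}.
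\end{remark}

\subsection{Reduction to $\det\check{\mathbf M}_k$ and $\det\check{\mathbf N}_k$}

\begin{proof}[Proof of Theorem \ref{thm:Mahler}]
Substitute \eqref{eq:expansion} into \eqref{eq:AW}, and note that $2^s[\Gamma(1+s/2)]^2=e^{\kappa s}+O(s^2)$. As $s\to0^+$, we obtain
\[
A_0(s)=\left[A_0(s)-\frac snA_1(s)\right]W_n(s)+O(s^2),
\]
that is,
\[
A_1(s)W_n(s)=nA_0(s)\frac{W_n(s)-1}s+O(s).
\]
By \eqref{eq:Wprime}, the limit of this relation is
\[
A_1(0)=n\,m(1+x_1+\dots+x_{n-1})\,A_0(0).
\]
These are the two general formulae, for $n=2k+1$ and $n=2k+2$. Finally, Theorem \ref{thm:BM} gives $5\det\mathbf M_2=\frac{2\pi^3}{15\sqrt{15}}$ and $6\det\mathbf N_2=\frac{\pi^4}{96}$, which proves \eqref{eq:k2}.
\end{proof}

\end{document}
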